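\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\f}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal V^1_h}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E_h}
\newcommand{\Sp}[1]{\mathcal S^{#1}_h}
\newcommand{\ga}{\boldsymbol\gamma}
\newcommand{\ta}{\boldsymbol\tau}
\newcommand{\ii}{\imath}
\newcommand{\IO}{\mathcal I_\Omega}
\newcommand{\IS}{\mathcal I^\circ_\Sigma}
\newcommand{\IX}{\mathcal I^\circ_{\mathcal X}}

\title{Local bases and exact approximation order of $C^1$ isogeometric spaces on arbitrary multi-patch planar domains}
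\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Argyris isogeometric space is a space of $C^1$ splines with a local basis, defined over analysis-suitable $G^1$ (AS-$G^1$) multi-patch parametrizations. We consider instead the entire $C^1$ isogeometric space of degree $p$ and regularity $1\le r\le p-1$, over an arbitrary regular planar multi-patch spline parametrization. Its behavior is governed by an integer $\mu$ computed from the gluing data.

On fine meshes the space has a local basis and dual basis if and only if $p-r>\mu$. In this case we give its dimension and show that its approximation order in $H^m$, $m=0,1,2$, is exactly $\min\{p+1,p+5/2-\mu\}-m$. The error estimates are uniform in $p$, $r$ and the mesh size. If $p-r\le\mu$, there is no convergence in $H^2$, and we determine the exact orders in $L^2$ and $H^1$. As a consequence, the AS-$G^1$ condition is necessary for optimal convergence when the patches are $C^3$, but not when they are only $C^1$ or $C^2$.
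\end{abstract}

\section{Introduction}

Conforming isogeometric discretizations of fourth order problems, such as the biharmonic equation or Kirchhoff plates, require splines that are $C^1$ on the whole domain. A domain of complicated shape consists of several spline patches, whose parametrizations usually match only continuously. The natural discretization space is then the space $\V$ of all $C^1$ functions that pull back, on each patch, to tensor-product splines of degree $p$, regularity $r$ and mesh size $h$.

Kapl, Sangalli and Takacs \cite{Argyris} constructed a subspace $\A\subset\V$, the Argyris isogeometric space, with a local basis and a local dual basis. They assume that $r\le p-2$ and that the parametrization is AS-$G^1$ in the sense of \cite{CST}, that is, has linear gluing data. Optimal convergence was observed numerically. Error estimates were later proved for bilinear elements in \cite{KST21}, and recently for AS-$G^1$ parametrizations by Hasanova, Takacs and Takacs \cite{HTT}, with constants independent of $p$. For other parametrizations, \cite{CST} shows that the traces on the interfaces can be overconstrained, a phenomenon called $C^1$ locking. Since then the AS-$G^1$ parametrizations have commonly been described as the only ones with optimal approximation order, see e.g.\ \cite[Remark 3.2]{Survey}.

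In this work we treat the entire space $\V$, for every regular planar spline geometry and all $1\le r\le p-1$. We attach to the geometry a \emph{gluing index} $\mu\ge0$ and prove the following.
\begin{itemize}
\item For small $h$, the space $\V$ has a local basis and dual basis if and only if $p-r>\mu$, and then its dimension is given by a closed formula (Theorem~\ref{thm:basis}).
\item The exact approximation orders of $\V$ are as follows (Theorem~\ref{thm:order}).
\begin{center}
\begin{tabular}{l|ccc}
 & $L^2$ & $H^1$ & $H^2$\\ \hline
$p-r>\mu$, \ $\mu\le1$ & $p+1$ & $p$ & $p-1$\\
$p-r>\mu$, \ $\mu\ge2$ & $p+5/2-\mu$ & $p+3/2-\mu$ & $p+1/2-\mu$\\
$p-r\le\mu$ & $\theta_0\in[1/2,3/2]$ & $\theta_1\in[0,1/2]$ & $0$
\end{tabular}
\end{center}
The rational numbers $\theta_0,\theta_1$ are determined by a finite interpolation problem.
\item In the first two rows, the error estimates need only the natural Sobolev regularity on each patch. They are expressed in terms of the number of degrees of freedom, with constants independent of $p$, $r$ and $h$ (Theorem~\ref{thm:upper}).
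\end{itemize}
The condition $\mu\le1$ means that the gluing data are linear on each polynomial piece of the geometry. For $C^3$ patches, in particular for B\'ezier patches, this is the AS-$G^1$ condition. For $C^1$ and $C^2$ patches it is strictly weaker. We also determine when the subspace $\A$ has optimal order (Corollary~\ref{cor:A}).

Several ingredients come from earlier work. Syzygies of the gluing data were used to obtain dimensions and bases for polynomial patches in \cite{MVV,Vid}, and for spline patches in \cite{BMV,BMX}. Lemma~\ref{lem:mu} is the form we need of the $\mu$-basis \cite{CSC} used there. The special role of crossing vertices is known from \cite{BM,MVV}. The entire $C^1$ space was described for two AS-$G^1$ patches in \cite{KST17}, and for two quadratic elements in \cite{GKKTV}. As in \cite{HTT}, our approximant is a tensor-product approximant plus edge corrections, and the univariate operators are based on \cite{SMS20,SMS22}. The setting of \cite{HTT} includes non-uniform knots, whereas we keep the uniform meshes of \cite{Argyris}.

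Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:C1} introduces the gluing index. Section~\ref{sec:basis} deals with bases and dimension, and Section~\ref{sec:approx} with approximation. Examples follow in Section~\ref{sec:ex} and concluding remarks in Section~\ref{sec:concl}. Two technical proofs are given in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and spline spaces}

Let $\PP_d$ be the space of polynomials of degree at most $d$, with $\deg0=-\infty$. The \emph{$k$-jet} of a function at a point consists of its derivatives of order $0,\dots,k$. We write $\Sp{p,r}$ for the $C^r$ splines of degree $p$ on the uniform mesh of $[0,1]$ with $n=1/h$ elements, and $\Sp{p,r}(I)$ for their restrictions to an interval $I$. We put
\[
N=\dim\Sp{p,r}=(p-r)n+r+1 .
\]
B-splines are taken with open knot vectors. For their standard properties see \cite{dB}.

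\subsection{Multi-patch geometry}

\begin{assumption}[Multi-patch domain]
The bounded Lipschitz domain $\Omega\subset\RR^2$ is partitioned, without hanging nodes, into patches $\overline{\Omega^{(i)}}=\f F^{(i)}([0,1]^2)$, $i\in\IO$. Each $\f F^{(i)}$ is an injective $C^1$ spline map with positive Jacobian determinant on $[0,1]^2$. At each interface, rotations of the parameter square bring the two adjacent parametrizations into the \emph{standard form} $\f F^{(\ii_1)}(0,\xi)=\f F^{(\ii_2)}(\xi,0)$.
\end{assumption}

The interfaces are indexed by $\IS$ and the interior vertices by $\IX$. The geometry is fixed. We consider all triples $(p,r,h)$ such that $1\le r\le p-1$ and the components of all $\f F^{(i)}$ lie in $\Sp{p,r}\otimes\Sp{p,r}$.

Let $p_0$ and $n_0$ be the smallest integers such that all $\f F^{(i)}$ are piecewise polynomials of bidegree at most $(p_0,p_0)$ on the uniform $n_0\times n_0$ grid. Then $p\ge p_0$, $n_0$ divides $n$, and $r<p_0$ if $n_0>1$. The intervals $[k/n_0,(k+1)/n_0]$ are called \emph{spans}, and products of two spans are called \emph{cells}. A \emph{segment} is the part of an interface parametrized by one span. In the parameter domain, $\|\cdot\|_k$ is the $H^k$ norm, taken span by span or cell by cell. For $k\le2$ the norms of a function in $H^k(\Omega^{(i)})$ and of its pull-back are equivalent. For every $k$ the latter is bounded by a multiple of the former.

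\section{$C^1$ isogeometric spaces and the gluing index}\label{sec:C1}

\subsection{The $C^1$ condition at an interface}

\begin{definition}[$C^1$ isogeometric space]
We set
\[
\V=\{\varphi_h\in C^1(\overline\Omega):\ \varphi_h\circ\f F^{(i)}\in\Sp{p,r}\otimes\Sp{p,r}\text{ for all }i\in\IO\}.
\]
\end{definition}

For an interface in standard form, consider the $C^r$ functions
\[
\ga=\f F^{(\ii_1)}(0,\cdot),\qquad \f v_1=\partial_1\f F^{(\ii_1)}(0,\cdot),\qquad \f v_2=\partial_2\f F^{(\ii_2)}(\cdot,0),
\]
and the \emph{gluing data} $\alpha_1=\det[\f v_1,\ga']>0$, $\alpha_2=\det[\ga',\f v_2]>0$ and $\beta=\det[\f v_2,\f v_1]$. They satisfy $\beta\ga'+\alpha_2\f v_1+\alpha_1\f v_2=\f 0$. The \emph{edge triple} of a continuous, patchwise $C^1$ function $\varphi$ consists of its trace and its two cross derivatives,
\[
t=\varphi\circ\ga,\qquad g_1=\partial_1(\varphi\circ\f F^{(\ii_1)})(0,\cdot),\qquad g_2=\partial_2(\varphi\circ\f F^{(\ii_2)})(\cdot,0).
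\]
By the chain rule, $\varphi$ is $C^1$ across the interface if and only if
\begin{equation}\label{eq:G}
(t',g_1,g_2)=(\f G\cdot\ga',\ \f G\cdot\f v_1,\ \f G\cdot\f v_2)
\end{equation}
for some vector function $\f G$, which then equals $\nabla\varphi\circ\ga$. Equivalently,
\begin{equation}\label{eq:glue}
\beta t'+\alpha_2g_1+\alpha_1g_2=0 .
\end{equation}
We denote by $\E$ the space of all $(t,g_1,g_2)\in(\Sp{p,r})^3$ that satisfy \eqref{eq:glue}.

\subsection{The gluing index}

Fix a segment with span $I$. On $I$ the gluing data are polynomials. Dividing by their greatest common divisor, which has no zero in $I$, we obtain $\hat\alpha_1,\hat\alpha_2,\hat\beta$. A \emph{syzygy} is a triple $P=(c,g_1,g_2)\in\RR[\xi]^3$ with $\hat\beta c+\hat\alpha_2g_1+\hat\alpha_1g_2=0$. Since $c$ stands for the derivative of the trace, we define
\[
\deg P=\max\{\deg c+1,\ \deg g_1,\ \deg g_2\}.
\]
If $\deg P=d$, the \emph{leading vector} of $P$ consists of the coefficients of $\xi^{d-1},\xi^d,\xi^d$ in $c,g_1,g_2$, respectively.

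\begin{lemma}\label{lem:mu}
The syzygies form a free $\RR[\xi]$-module of rank two. A pair $P_1,P_2$ is a basis if and only if $P_1\times P_2$ is a nonzero constant multiple of $(\hat\beta,\hat\alpha_2,\hat\alpha_1)$. There is a basis with linearly independent leading vectors. Its degrees $\mu_1,\mu_2$ satisfy
\begin{gather}
\deg(a_1P_1+a_2P_2)=\max_j(\deg a_j+\mu_j)\qquad\text{for }a_1,a_2\in\RR[\xi],\label{eq:deg}\\
\mu_1+\mu_2=\max\{\deg\hat\beta,\ \deg\hat\alpha_1+1,\ \deg\hat\alpha_2+1\}.\label{eq:sum}
\end{gather}
\end{lemma}

\begin{proof}
By B\'ezout's identity, the module is the kernel of a surjection $\RR[\xi]^3\to\RR[\xi]$. Hence it is a free direct summand of rank two. For a basis, $P_1\times P_2$ therefore has coprime entries, and it is parallel to $(\hat\beta,\hat\alpha_2,\hat\alpha_1)$. Passing to another pair multiplies the cross product by the determinant of the transition matrix. This gives the criterion.

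Take a basis with $\mu_1\le\mu_2$ and minimal $\mu_1+\mu_2$. If the leading vectors were dependent, subtracting a multiple of $\xi^{\mu_2-\mu_1}P_1$ would lower the degree of $P_2$. So they are independent, which implies \eqref{eq:deg}. The entries of $P_1\times P_2$ have degrees at most $\mu_1+\mu_2$, $\mu_1+\mu_2-1$, $\mu_1+\mu_2-1$. The corresponding coefficients form the cross product of the leading vectors, which is nonzero. This proves \eqref{eq:sum}.
\end{proof}

\begin{definition}[Gluing index]
On a segment with $\beta\not\equiv0$ we fix a basis with independent leading vectors and $\mu_1\le\mu_2$. On a segment with $\beta\equiv0$ we take $P_1=(1,0,0)$ and $P_2=(0,\hat\alpha_1,-\hat\alpha_2)$. The \emph{gluing index} $\mu$ is the maximum of $\mu_2$ over all segments, and $\mu=0$ if there is no interface.
\end{definition}

By \eqref{eq:deg}, the degrees do not depend on the choice of the basis. We have $\mu_2=0$ exactly when $\beta\equiv0$ and $\alpha_2/\alpha_1$ is constant on $I$. In all other cases $\mu_1\le\mu_2$. Thus, if $\mu\ge1$, all $\mu_j$ are at most $\mu$.

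The two coordinate functions on $\Omega$ yield independent syzygies of degree at most $p_0$, so $\mu\le p_0$. Expanding them in the basis shows that every solution of \eqref{eq:G} has on $I$ the unique representation
\begin{equation}\label{eq:a}
(t',g_1,g_2)=a_1P_1+a_2P_2,\qquad a_j=\f G\cdot\f d_j,
\end{equation}
where $\f d_1,\f d_2$ are polynomial vector fields that are linearly independent at each point of $I$. We write $c_j$ for the first entry of $P_j$. Then $t'=c_1a_1+c_2a_2$ and $\deg c_j<\mu_j$. Since $\ga'=c_1\f d_1+c_2\f d_2$, the polynomials $c_1,c_2$ have no common zero in $I$.

\begin{lemma}\label{lem:edge}
Let $(t,g_1,g_2)$ be polynomial and satisfy \eqref{eq:glue} on each element, and let $t$ be continuous. The triple belongs to $\E$ if and only if
\begin{itemize}
\item[(i)] $a_j\in\PP_{p-\mu_j}$ on each element, for $j=1,2$;
\item[(ii)] at each inner knot, $\f G$ is $C^{r-1}$ and the jump of $\f G^{(r)}$ is orthogonal to $\f v_1$ and $\f v_2$.
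\end{itemize}
At a knot where $\beta\neq0$, condition (ii) says that $\f G$ is $C^r$.
\end{lemma}

\begin{proof}
By \eqref{eq:deg}, (i) expresses the degree bounds. The matrix $[\ga',\f v_1]$ is invertible and $C^{r-1}$, so $(t',g_1,g_2)$ is $C^{r-1}$ if and only if $\f G$ is. In that case, as $\f v_j$ is $C^r$, the jump of $g_j^{(r)}$ is the scalar product of $\f v_j$ with the jump of $\f G^{(r)}$.
\end{proof}

\begin{definition}[Locked and rigid segments]
A segment is \emph{locked} if $p-r\le\mu_2$. A locked segment is \emph{rigid} if $\beta\not\equiv0$ and either $p-r\le\mu_1$ or $c_1\equiv0$.
\end{definition}

\begin{lemma}\label{lem:lock}
On a locked segment, let $I'\subset I$ be an open interval on which $\beta$ has no zero or vanishes identically. For every triple in $\E$, the function $a_2$ is a single polynomial of degree at most $p-\mu_2$ on $I'$. If the segment is rigid, then also $t|_{I'}\in\PP_p$.
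\end{lemma}

\begin{proof}
A $C^r$ spline of degree at most $r$ is a polynomial. If $\beta\ne0$ on $I'$, then $a_1,a_2$ are $C^r$ there by Lemma~\ref{lem:edge}. If $\beta\equiv0$, then $a_2=g_1/\hat\alpha_1$ is $C^r$. Now use (i) and $t'=c_1a_1+c_2a_2$.
\end{proof}

\subsection{Relation to the analysis-suitable $G^1$ condition}

We say that the gluing data are \emph{linear} on an interval if there are $\tilde\alpha_1,\tilde\alpha_2,\beta_1,\beta_2\in\PP_1$ such that, on this interval, $(\beta,\alpha_2,\alpha_1)$ is a nowhere vanishing function times
\begin{equation}\label{eq:AS}
(\tilde\alpha_1\beta_2+\tilde\alpha_2\beta_1,\ \tilde\alpha_2,\ \tilde\alpha_1)=(1,-\beta_1,-\beta_2)\times(0,\tilde\alpha_1,-\tilde\alpha_2).
\end{equation}
Cancelling a common factor, we take $\tilde\alpha_1,\tilde\alpha_2$ coprime. The two factors on the right then form a basis of the syzygies. The parametrization is \emph{AS-$G^1$} if the gluing data of each interface are linear on $[0,1]$.

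\begin{proposition}\label{prop:AS}
We have $\mu\le1$ if and only if the gluing data are linear on every segment. If all $\f F^{(i)}$ are $C^3$, this holds if and only if the parametrization is AS-$G^1$.
\end{proposition}

\begin{proof}
Linear gluing data provide two independent syzygies of degree at most one, so $\mu_2\le1$ by \eqref{eq:deg}. Conversely, if $\mu_2\le1$, then $c_1,c_2$ are constants, not both zero. A constant change of basis brings $P_1,P_2$ into the form of the two factors in \eqref{eq:AS}.

Let now $\mu\le1$ and let the patches be $C^3$. Then $\alpha_2/\alpha_1$ and $\beta/\alpha_1$ are $C^2$ on $[0,1]$. Two quotients of linear polynomials with the same $2$-jet at a point coincide. Hence the coprime pair $\tilde\alpha_1,\tilde\alpha_2$ can be chosen to be the same on all segments of an interface. The function $\tilde\alpha_1\beta/\alpha_1$ is then piecewise quadratic and $C^2$, so it is a polynomial. Thus the data of the first segment are valid on $[0,1]$.
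\end{proof}

\section{Basis, dual basis and dimension of $\V$}\label{sec:basis}

Let $z_\beta$ be the number of inner knots at which $\beta$ vanishes, summed over all interfaces. Let $n_\times$ be the number of \emph{crossing vertices}, that is, interior vertices of valence four at which opposite interfaces have parallel tangents. For $p-r>\mu$, put $L=\lceil(r+1+\mu)/(p-r-\mu)\rceil$ if $\mu\ge1$, and $L=r+3$ if $\mu=0$.

\begin{theorem}\label{thm:basis}
\emph{(a)} Let $p-r>\mu$ and $n\ge Ln_0$. Then $\V$ has a basis and a dual basis whose elements are supported in sets of diameter at most $Crh$, where $C$ depends only on the geometry. Moreover,
\begin{equation}\label{eq:dim}
\dim\V=|\IO|N^2-|\IS|(2N-1)-\frac n{n_0}\sum_{\text{\rm segments}}(\mu_1+\mu_2)+z_\beta+3|\IX|+n_\times .
\end{equation}
\emph{(b)} Let $p-r\le\mu$. There is $c>0$, independent of $h$, such that the span of the functions in $\V$ with support of diameter less than $c$ does not contain all linear polynomials.
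\end{theorem}

For (a), split each span into \emph{blocks} of at least $L$ and fewer than $2L$ elements. The \emph{end data} of a triple at an end point of a block are the value of $t$ and the one-sided $r$-jet of $\f G$.

\begin{lemma}\label{lem:block}
For each block $B$ there is a solution of \eqref{eq:glue} in $\Sp{p,r}(B)^3$ with arbitrarily prescribed end data at both ends.
\end{lemma}

\begin{proof}
By \eqref{eq:a}, we have to prescribe $t$ and the $r$-jets of $a_1,a_2$. If $\mu=0$, then $a_1=t'$, and $t,a_2$ are arbitrary in $\Sp{p,r}(B)$. This space has degree at least $r+1$ and dimension at least $2r+4$, so $(r+1)$-jets can be prescribed at both ends.

If $\mu\ge1$, take $a_j\in\Sp{p-\mu,r}(B)$, a space of dimension at least $2(r+1)+\mu$. The jets fix the first and the last $r+1$ coefficients, and it remains to adjust $\int_B(c_1a_1+c_2a_2)$. Select $\mu$ of the remaining B-splines. A nonzero combination of them has at most $\mu-1$ sign changes, so it is not orthogonal to $\PP_{\mu-1}$. Hence the $L^2$ pairing of their span with $\PP_{\mu-1}$ is nondegenerate. Some $c_j$ is a nonzero element of $\PP_{\mu-1}$, so $\int_Bc_jb\ne0$ for a selected B-spline $b$. We add a suitable multiple of $b$ to $a_j$.
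\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
(a) The trace and the cross derivative on an edge of a patch correspond one-to-one to the two adjacent layers of B-spline coefficients. Since $N\ge4$, the layers of opposite edges are disjoint. Call a coefficient \emph{free} if it lies in no layer of an interface. Call a patch corner \emph{inner} if both of its edges are interfaces. A function of $\V$ is given by the free coefficients and by one triple in $\E$ for each interface. The only constraint is that, at each inner corner, both triples give the same values to $f,\partial_1f,\partial_2f,\partial_1\partial_2f$, where $f$ is the pull-back.

Number the interfaces at a vertex counterclockwise, let them start at the vertex, and put $\ta_k=\ga_k'(0)$. By \eqref{eq:G} and its derivative, the four conditions at the corner between the interfaces $k$ and $k+1$ are
\begin{equation}\label{eq:corner}
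t_k(0)=t_{k+1}(0),\qquad \f G_k(0)=\f G_{k+1}(0),\qquad \f G_k'(0)\cdot\ta_{k+1}=\f G_{k+1}'(0)\cdot\ta_k .
\end{equation}

Call the images of the end points of blocks \emph{nodes}. Triples on different blocks are coupled only by \eqref{eq:corner}, by the continuity of $t$, and by Lemma~\ref{lem:edge}(ii). Each of these conditions involves the end data at a single node. Choose the following functionals:
\begin{itemize}
\item the free coefficients;
\item for each node, coordinates on the space of end data that satisfy the conditions at this node;
\item for each block of each interface, functionals that complete the end data to coordinates on the space of triples on this block.
\end{itemize}
By Lemma~\ref{lem:block} they form a basis of the dual of $\V$, and they are local. Consider the basis of $\V$ dual to them. The function associated with a free coefficient is a B-spline. A function associated with a block or a node has zero free coefficients, and its triples vanish outside that block, or outside the blocks containing that node. A B-spline covers at most $r+2$ elements, and $L\le r+\mu+3$. The bound on the supports thus follows from the local linear independence of B-splines.

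We compute $\dim\E$ element by element, from left to right. Since $p-\mu_j\ge r$, the $r$-jet of $\f G$ at the left end of a new element is not restricted by Lemma~\ref{lem:edge}(i). Hence the conditions (ii) are independent. There are $2r+2$ of them at a knot with $\beta\neq0$, and $2r+1$ at a knot with $\beta=0$. If the interface has $z$ knots of the second kind, then
\[
\dim\E=1+\sum_{\text{elements}}(2p+2-\mu_1-\mu_2)-(2r+2)(n-1)+z=2N+1-\sum_{\text{elements}}(\mu_1+\mu_2)+z .
\]
If there are $n_c$ inner corners, the number of free coefficients is $|\IO|N^2-4N|\IS|+4n_c$.

By Lemma~\ref{lem:block}, the data $t_k(0),\f G_k(0),\f G_k'(0)$ in \eqref{eq:corner} are independent variables. The conditions on values and gradients have three linear dependencies at an interior vertex and none at a boundary vertex. A dependency with coefficients $\lambda_k$ among the remaining conditions means that $\lambda_k\ta_{k+1}=\lambda_{k-1}\ta_{k-1}$ for every interface $k$, where terms of corners that are not inner are omitted. At a boundary vertex this forces all $\lambda_k$ to vanish. At an interior vertex a nonzero solution is unique up to a factor, and it requires $\ta_{k+1}\parallel\ta_{k-1}$ for all $k$. As all patch angles lie in $(0,\pi)$, the vertex is then a crossing vertex. In that case $\lambda_k=(-1)^k/(|\ta_k||\ta_{k+1}|)$ is a solution. So the system \eqref{eq:corner} has rank $4n_c-3|\IX|-n_\times$, which gives \eqref{eq:dim}.

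(b) Take a locked segment and $I'$ as in Lemma~\ref{lem:lock}, and let $c$ be the diameter of $\ga(I')$. For a function whose support has smaller diameter, $a_2$ vanishes on a subinterval of $I'$, hence on $I'$. For a suitable linear polynomial $\varphi$, however, $a_2=\nabla\varphi\cdot\f d_2\not\equiv0$.
\end{proof}

\section{Approximation properties of $\V$}\label{sec:approx}

\subsection{Description of the results}

We put $\omega=\min\{p+1,\ p+5/2-\mu\}$.

\begin{theorem}\label{thm:upper}
Let $p-r>\mu$, and let $s$ be an integer with $2\le s\le p+1$. For each $\varphi\in H^2(\Omega)$ that is $H^s$ on every patch, there is $\varphi_h\in\V$ with
\begin{equation}\label{eq:main}
\|\varphi-\varphi_h\|_{H^m(\Omega)}\le C\,N^{m-\min\{s,\omega\}}\sum_{i\in\IO}\|\varphi\|_{H^s(\Omega^{(i)})},\qquad m=0,1,2 .
\end{equation}
The constant $C$ depends only on the geometry and on $s$. If $\varphi\in H^2_0(\Omega)$, we can take $\varphi_h\in H^2_0(\Omega)$.
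\end{theorem}

Note that $1/N\le\min\{h/(p-r),1/(p+1)\}$, so \eqref{eq:main} gives rates for $h$-, $p$- and $k$-refinement.

For the next result we fix $p$, $r$ and a sequence of nested meshes with $h\to0$. We say that the \emph{order in $H^m$ is exactly $\rho$} if the distance in $H^m(\Omega)$ from $\varphi$ to $\V$ is $O(h^\rho)$ for every $\varphi\in C^\infty(\overline\Omega)$, and is at least $ch^\rho$, with $c>0$, for some such $\varphi$ and all small $h$.

\begin{definition}[Locking exponents]\label{def:theta}
Let $p-r\le\mu$ and $m\in\{0,1\}$. If there is a rigid segment, put $\theta_0=1/2$ and $\theta_1=0$. Otherwise consider all locked segments, all zeros $z\in I$ of $c_1$, and all $1\le l\le k$, where $k$ is the multiplicity of $z$. To the functionals $\varphi\mapsto t^{(l)}(z\pm)$, with one-sided derivatives taken within $I$, assign the \emph{weight} $\rho_m(k,l)$, where
\[
\rho_0(k,l)=\frac12+\frac{2l+1}{2k+2},\qquad \rho_1(k,l)=\frac l{2k+1}.
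\]
Then $\theta_m$ is the largest $\theta\le3/2-m$ such that every $\varphi\in C^\infty(\overline\Omega)$ agrees with some element of $\bigcup_h\V$ on all functionals of weight less than $\theta$.
\end{definition}

Without rigid segments, $\theta_m$ is thus $3/2-m$ or one of finitely many weights. It equals $3/2-m$ if $c_1$ has no zero on any locked segment.

\begin{theorem}\label{thm:order}
\emph{(a)} If $p-r>\mu$, the order in $H^m$ is exactly $\omega-m$, for $m=0,1,2$.

\emph{(b)} If $p-r\le\mu$, the orders in $L^2$, $H^1$ and $H^2$ are exactly $\theta_0$, $\theta_1$ and $0$.
\end{theorem}

Together with Proposition~\ref{prop:AS} this gives the following characterization.

\begin{corollary}\label{cor:opt}
The space $\V$ has the optimal order $p+1-m$ for one, or equivalently for all, $m\in\{0,1,2\}$ if and only if either $\mu=0$, or $r\le p-2$ and the gluing data are linear on every segment. For $C^3$ patches and $r\le p-2$, the order is optimal if and only if the parametrization is AS-$G^1$.
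\end{corollary}

\subsection{The error estimate}

We need a univariate operator with Hermite interpolation at the end points. It is constructed in Appendix~\ref{app:Q}.

\begin{lemma}\label{lem:Q}
Let $I$ be a span, $0\le\kappa\le q<d$, $J>\kappa$ and $D=\dim\Sp{d,q}(I)\ge2\kappa+2$. There is a linear operator $Q:H^{2J}(I)\to\Sp{d,q}(I)$ that preserves the $\kappa$-jets at both ends of $I$ and satisfies
\[
\|f-Qf\|_k\le C\sum_{l=\sigma}^{2J}D^{k-l}\|f^{(l)}\|_0
\]
for $0\le k\le\kappa+1$ and $0\le\sigma\le\min\{J,d+1\}$. The constant depends only on $J$ and $n_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In this proof $\lesssim$ hides constants that depend only on the geometry and on $s$. The orders of all derivatives used are bounded in the same terms. Let $\delta=1/N$, and normalize the sum in \eqref{eq:main} to be one. We may assume that $\delta$ is small, since otherwise $\varphi_h=0$ suffices. Lowering $s$ if necessary, we may also assume $s\le p+3-\mu$. Put
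\[
\sigma=\min\{s,p+2-\mu\},\qquad \eta=\delta^{\min\{s,\omega\}-1/2}.
\]
Then either $\sigma=s$ and $\eta=\delta^{s-1/2}$, or $\sigma=s-1$ and $\eta=\delta^\sigma$. We speak of the \emph{clamped case} if $\varphi\in H^2_0(\Omega)$. Let $\chi\in C_c^\infty(\RR)$ be equal to one near zero.

Put $\kappa=1$ if $n_0=1$, and $\kappa=r$ otherwise, so that $\kappa\le p_0$. Apply Lemma~\ref{lem:Q} span by span, with $J=s+p_0$. We obtain an operator $Q$ into $\Sp{p,r}(I)$ that preserves $\kappa$-jets. If $\mu\ge1$, we also obtain an operator $Q^+$ into $\Sp{p+1-\mu,r+1}(I)$ that preserves $(\kappa+1)$-jets. In both cases $D$ is comparable to $N$, because $p-r\le(\mu+1)(p-r-\mu)$.

\emph{Step 1: smoothing.} Extend $\varphi|_{\Omega^{(i)}}$ to $H^s(\RR^2)$ and truncate its Fourier transform at radius $1/\delta$. This gives $u^{(i)}\in C^\infty(\RR^2)$ with
\begin{equation}\label{eq:smooth}
\|\varphi-u^{(i)}\|_{H^k(\Omega^{(i)})}\lesssim\delta^{s-k}\quad(k\le s),\qquad
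\|u^{(i)}\|_{H^k(\RR^2)}\lesssim\delta^{s-k}\quad(k\ge s).
\end{equation}
On an interface let $w=u^{(\ii_1)}-u^{(\ii_2)}$. In the clamped case let also $w=u^{(i)}$ on each boundary edge $\ga$ of $\Omega^{(i)}$. Then
\begin{equation}\label{eq:jump}
\|w\circ\ga\|_k+\delta\|\nabla w\circ\ga\|_k\lesssim\delta^{s-k-1/2}\le\eta\delta^{-k}\qquad(k\ge0).
\end{equation}
Indeed, for $k=0$ and for $k\ge s$ this follows from \eqref{eq:smooth} and the trace inequality $\|v\circ\ga\|_0^2\lesssim\|v\|_{L^2(\Omega^{(i)})}\|v\|_{H^1(\Omega^{(i)})}$. For $k=0$ we use that the traces of $\varphi$ and $\nabla\varphi$ agree from both sides, or vanish. The other $k$ follow by interpolation.

By \eqref{eq:jump} and the univariate inequality $\|v\|_{L^\infty}^2\lesssim\|v\|_0\|v\|_1$, at the ends of the edge we have
\[
|w|\lesssim\delta^{s-1},\qquad|\nabla w|\lesssim\delta^{s-2},\qquad|\nabla^2w\,\ga'|\lesssim\delta^{s-3}.
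\]
At a vertex $\f x_0$, consider for all these edges the equations
\begin{equation}\label{eq:vertex}
w(\f x_0)=0,\qquad\nabla w(\f x_0)=\f 0,\qquad\nabla^2w(\f x_0)\,\ga'=\f 0 .
\end{equation}
They are three fixed homogeneous linear systems, for the values, the gradients and the Hessians of the $u^{(i)}$. For each system, the distance to the solution space is bounded by a multiple of the residual. So we can enforce \eqref{eq:vertex} by subtracting from $u^{(i)}$ the product of $\chi(|\f x-\f x_0|/\delta)$ with a quadratic polynomial whose derivatives of order $l$ at $\f x_0$ are $O(\delta^{s-l-1})$. This product has $H^k$ norm $O(\delta^{s-k})$. Hence we may assume that \eqref{eq:smooth}, \eqref{eq:jump} and \eqref{eq:vertex} all hold. The trace inequality also gives, on every edge,
\begin{equation}\label{eq:trace}
\|u^{(i)}\circ\ga\|_k+\|\nabla u^{(i)}\circ\ga\|_{k-1}\lesssim\eta\delta^{-k}\qquad(k\ge\sigma).
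\end{equation}

\emph{Step 2: interfaces.} Let $(t,g_1,g_2)$ be the edge triple of $u^{(\ii_1)}$, which is defined on both patches. This triple is $C^r$ and smooth on each span. We construct on each span $I$ a solution $(t_h,g_{1,h},g_{2,h})\in\Sp{p,r}(I)^3$ of \eqref{eq:glue} that has the same $\kappa$-jets at both ends and satisfies
\begin{equation}\label{eq:edgeerr}
\|t-t_h\|_k+\delta\|g_j-g_{j,h}\|_k\lesssim\eta\delta^{-k}\qquad(k=0,1,2,\ j=1,2).
\end{equation}
By the choice of $\kappa$, the pieces then join to an element of $\E$.

If $\mu=0$, then \eqref{eq:glue} says that $g_2$ is a constant multiple of $g_1$, and we take $(Qt,Qg_1,Qg_2)$. Let $\mu\ge1$. Let $A_j$ be a primitive of the function $a_j$ in \eqref{eq:a}, and let $e_j=A_j-Q^+A_j$. Since $\sigma\le p+2-\mu$, Lemma~\ref{lem:Q} and \eqref{eq:trace} give
\[
\|e_j\|_k\lesssim\eta\delta^{-k}\qquad(k\le3).
\]
Fix smooth functions $W_1,W_2$, constant near each end of $I$, with $\int_I\sum_jc_jW_j'=1$. Lemma~\ref{lem:Q} gives $\|W_j-Q^+W_j\|_k\lesssim\delta^{2-k}$ for $k\le3$. Define
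\begin{equation}\label{eq:ah}
\lambda=\frac{\int_I\sum_jc_je_j'}{\int_I\sum_jc_j(Q^+W_j)'},\qquad
(t_h',g_{1,h},g_{2,h})=\sum_j(Q^+A_j+\lambda Q^+W_j)'\,P_j,
\end{equation}
with $t_h=t$ at the left end $\xi_0$ of $I$. The denominator is at least $1/2$ for small $\delta$. The numerator equals $-\int_I\sum_jc_j'e_j$, so $|\lambda|\lesssim\sum_j\|e_j\|_0$. The coefficients of $P_1,P_2$ lie in $\Sp{p-\mu,r}(I)$, so the triple lies in $\Sp{p,r}(I)^3$. By the choice of $\lambda$, we have $t_h=t$ at the right end as well. Hence $t_h$ has the $(\kappa+1)$-jets of $t$, and $g_{j,h}$ has the $\kappa$-jets of $g_j$, at both ends. Finally,
\begin{equation}\label{eq:terr}
(t-t_h)(\xi)=\sum_jc_j(\xi)e_j(\xi)-\int_{\xi_0}^\xi\sum_j\bigl(c_j'e_j+\lambda c_j(Q^+W_j)'\bigr),
\end{equation}
which gives $\|t-t_h\|_0\lesssim\eta$. The other bounds in \eqref{eq:edgeerr} follow from $\|e_j'-\lambda(Q^+W_j)'\|_k\lesssim\eta\delta^{-k-1}$, $k\le2$.

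\emph{Step 3: patches.} Let $f=u^{(i)}\circ\f F^{(i)}$, and apply $Q\otimes Q$ cell by cell. The result lies in $\Sp{p,r}\otimes\Sp{p,r}$, since $Q$ preserves $r$-jets when $n_0>1$. If $T_j$ denotes $\mathrm{Id}-Q$ acting in the variable $\xi_j$, then $\mathrm{Id}-Q\otimes Q=T_1+T_2-T_1T_2$. Lemma~\ref{lem:Q}, with $s$ in the place of $\sigma$, and \eqref{eq:smooth} therefore give
\[
\|f-(Q\otimes Q)f\|_m\lesssim\delta^{s-m}\qquad(m\le2).
\]
For $l=0,1$ let $\phi_l=Q(\xi^l\chi(\xi/\delta))\in\Sp{p,r}$. Its $1$-jet is that of $\xi^l$ at $0$ and vanishes at $1$. By Lemma~\ref{lem:Q}, $\|\phi_l\|_k\lesssim\delta^{l-k+1/2}$ for $k\le2$.

Suppose that the edge $\xi_1=0$ is an interface, or that we are in the clamped case. Let $\hat t,\hat g$ be the trace and the cross derivative of $f$ on it. Those of $(Q\otimes Q)f$ are $Q\hat t$ and $Q\hat g$. Let $t_h,g_h$ be the functions from Step 2 that belong to this patch, with $t_h=g_h=0$ on a boundary edge. We add to $(Q\otimes Q)f$ the spline
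\[
\phi_0(\xi_1)\,(t_h-Q\hat t)(\xi_2)+\phi_1(\xi_1)\,(g_h-Q\hat g)(\xi_2),
\]
and proceed in the same way on the other edges. By Step 2 and \eqref{eq:vertex}, both $t_h-Q\hat t$ and $g_h-Q\hat g$ have vanishing $1$-jets at $0$ and $1$. So each correction produces the data $t_h,g_h$ on its own edge and leaves the data on the other three edges unchanged. The corrected splines therefore define $\varphi_h\in\V$, which lies in $H^2_0(\Omega)$ in the clamped case.

By \eqref{eq:jump}, \eqref{eq:trace}, \eqref{eq:edgeerr} and Lemma~\ref{lem:Q}, we have $\|t_h-Q\hat t\|_k+\delta\|g_h-Q\hat g\|_k\lesssim\eta\delta^{-k}$ for $k\le2$. Thus each correction has $H^m$ norm $\lesssim\eta\delta^{1/2-m}=\delta^{\min\{s,\omega\}-m}$. With \eqref{eq:smooth}, this proves \eqref{eq:main}.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

Now $p$, $r$ and $\varphi\in C^\infty(\overline\Omega)$ are fixed, and constants may depend on them. Let $\varphi_h\in\V$ be arbitrary and $E=\|\varphi-\varphi_h\|_{H^m(\Omega)}$. Quantities derived from $\varphi_h$ carry the subscript $h$. On a segment put
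\[
\Delta_0=\|t-t_h\|_0,\qquad\Delta_1=\|\f G-\f G_h\|_0,\qquad\Delta_2=\|\f G-\f G_h\|_1 .
\]

\begin{lemma}\label{lem:inv}
We have $\Delta_k\lesssim E$ for $k<m$, and $\Delta_k\lesssim h^{m-k-1/2}E+h^{p+1-k}$ for $m\le k\le2$.
\end{lemma}

\begin{proof}
The first claim is the trace theorem. For the second, let $f,f_h$ be the pull-backs to an adjacent patch, and $K$ an element along the segment. Let $T$ be a Taylor polynomial of $f$ of total degree $p$ on $K$. For each derivative $\partial$ of order at most $k$, we have $\|\partial(f-T)\|_{L^2(\partial K)}\lesssim h^{p+3/2-k}$. The inverse inequality gives
\[
\|\partial(T-f_h)\|_{L^2(\partial K)}\lesssim h^{m-k-1/2}\bigl(\|f-f_h\|_{H^m(K)}+h^{p+2-m}\bigr).
\]
Now sum the squares over the $O(1/h)$ elements.
\end{proof}

We also use a standard fact. If $|v^{(k)}|\ge c>0$ on a fixed interval, then the $L^2$ distance from $v$ to the piecewise polynomials of degree less than $k$ is $\gtrsim h^k$. To see this, test on each element with the Legendre polynomial of degree $k$, and integrate by parts using Rodrigues' formula.

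\begin{proof}[Proof of Theorem~\ref{thm:order}]
Given a segment, take $\varphi(\f x)=\exp(\f b\cdot\f x)$, where $\f b\cdot\ga'\not\equiv0$ and $\f b\cdot\f d_2\not\equiv0$. Then $t=\exp(\f b\cdot\ga)$ and $a_2=(\f b\cdot\f d_2)\,t$ are analytic on $I$, and neither is a polynomial.

(a) The upper bound is Theorem~\ref{thm:upper} with $s=p+1$. The pull-back $f$ of such an exponential has $|\partial_2^{p+1}f|\ge c$ on some rectangle. (If there is no interface, use a boundary edge to choose $\f b$.) The standard fact, applied to $\partial_2^mf$ line by line, gives $E\gtrsim h^{p+1-m}$. This settles the case $\mu\le1$. If $\mu\ge2$, take a segment with $\mu_2=\mu$. There $a_{2,h}'$ has degree less than $p-\mu$ on each element, so
\[
h^{p-\mu}\lesssim\|a_2'-a_{2,h}'\|_0\lesssim\Delta_2\lesssim h^{m-5/2}E+h^{p-1}.
\]
Hence $E\gtrsim h^{p+5/2-\mu-m}$ for small $h$.

(b) On a locked segment, Lemma~\ref{lem:lock} gives
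\begin{equation}\label{eq:locked}
\Delta_1\gtrsim\inf_{v\in\PP_p}\|a_2-v\|_{L^2(I')}>0 .
\end{equation}
By Lemma~\ref{lem:inv}, the order in $H^2$ is zero. On a rigid segment we have $\Delta_0\gtrsim1$ in the same way. So the order in $H^1$ is zero, and $E\gtrsim h^{1/2}$ for $m=0$. For the matching upper bound, use the values of the pull-backs at the Greville points as free coefficients, and set all other coefficients to zero. The error is bounded, and it is $O(h^2)$ outside strips of width $O(h)$. The orders in $L^2$ and $H^1$ without rigid segments are established in Appendix~\ref{app:lock}.
\end{proof}

\begin{remark}
The lower bounds above need $\varphi$ only near one interior point of a segment, so $\varphi$ may be taken in $C_c^\infty(\Omega)$. By Theorem~\ref{thm:upper} and C\'ea's lemma, the order in $H^2$ is therefore also the exact order of the Galerkin method in $\V\cap H^2_0(\Omega)$ for smooth solutions of the clamped biharmonic problem.
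\end{remark}

\subsection{The Argyris isogeometric space $\A$}

Consider the setting of \cite{Argyris}: the parametrization is AS-$G^1$, $r\le p-2$ and $(p-r-1)n\ge4-r$. On interfaces we now use the two factors in \eqref{eq:AS} as the basis $P_1,P_2$, so that $a_1=t'$ and $a_2=(g_1+\beta_1t')/\tilde\alpha_1$. On boundary edges we put $a_1=t'$ and $a_2=g_1$.

The space $\A$ consists of the functions in $\V$ that are $C^2$ at the vertices and have $a_1,a_2\in\Sp{p-1,r}$ on all edges, cf.\ \cite{HTT}. Indeed, the basis functions of \cite{Argyris} have these properties. Conversely, given such a function, we remove its $2$-jets at the vertices with vertex functions, and then its values and gradients on the edges with edge functions. What remains is a sum of patch-interior functions.

\begin{corollary}\label{cor:A}
If the curves $\ga$ of all interfaces and boundary edges are $C^{r+1}$, then Theorem~\ref{thm:upper} holds for $\varphi\in H^s(\Omega)$ with $\varphi_h\in\A$ and $\omega=p+1$. Otherwise, for fixed $p$ and $r$, some linear polynomial has distance at least $ch^{r+2-m}$ from $\A$ in $H^m(\Omega)$, so $\A$ loses at least one order.
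\end{corollary}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:upper} with the above basis and with $\mu$ replaced by $1$. In Step 1, use one extension for all patches, and add the equality of the Hessians to \eqref{eq:vertex}. These additional equations have zero residual. Unless we are in the clamped case, correct the boundary edges too, with $t_h=Q^+t$ and $g_h=(Q^+A_2)'$. Since $\ga$ is $C^{r+1}$, the functions $a_j$ are $C^r$ on $[0,1]$, so their approximations lie in $\Sp{p-1,r}$. At each patch corner, the $2$-jets of both traces and the mixed derivative are preserved. Hence $\varphi_h$ has at each vertex the common $2$-jet of the $u^{(i)}$, and $\varphi_h\in\A$.

If $\ga^{(r+1)}$ has a jump, then so has $t^{(r+1)}$ for some linear polynomial $\varphi$. For $\varphi_h\in\A$, the pull-back of $\varphi-\varphi_h$ is a spline whose trace has the same jump. The inverse inequality on the two adjacent elements gives $1\lesssim h^{m-r-2}\|\varphi-\varphi_h\|_{H^m(\Omega)}$.
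\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Generic B\'ezier patches]
Let $n_0=1$ and $p_0\ge2$, with at least one interface. The condition that $\deg\beta=2p_0$ and that $\alpha_1,\beta$ are coprime is Zariski open in the control points. It holds for $\ga'=(0,1)$, $\f v_1=(1,\xi^{p_0})$, $\f v_2=(-1-\xi^{p_0},0)$, and hence generically. By \eqref{eq:sum} it implies $\mu_1=\mu_2=p_0$. So the order in $H^m$ is $p+5/2-p_0-m$ if $p>p_0+r$. Otherwise the orders are $1/2$, $0$, $0$. No choice of $p$ and $r$ gives the optimal order.
\end{example}

\begin{example}[Optimal order without the AS-$G^1$ condition]
Let $r\in\{1,2\}$, $w(\xi)=(\xi-\frac12)_+^r$ and $y(\xi)=\int_0^\xi(1+w)$. Consider the two $C^r$ patches
\[
\f F^{(1)}=\bigl(\xi_1,\ y(\xi_2)\bigr),\qquad
\f F^{(2)}=\bigl(-(1+\xi_1)\xi_2,\ y(\xi_1)-(1-w(\xi_1)^2)\xi_2\bigr).
\]
They lie on opposite sides of the line $x_1=0$. For fixed $x_1\le0$, the second coordinate of $\f F^{(2)}$ is $y+x_1(1-w^2)/(1+\xi_1)$, which has a positive derivative in $\xi_1$. So $\f F^{(2)}$ is regular and injective. We have
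\[
(\alpha_1,\alpha_2,\beta)=(1+w)\,(1,\ 1+\xi,\ 1-w).
\]
On each half of $[0,1]$, division with remainder gives $1-w=\beta_2+(1+\xi)\beta_1$ with $\beta_1,\beta_2\in\PP_1$. By Corollary~\ref{cor:opt}, the order is optimal for all $p\ge r+2$. But $\beta/\alpha_1=1-w$ is not a rational function, so the parametrization is not AS-$G^1$.
\end{example}

\begin{example}[Intermediate locking exponents]
Let $\ga(\xi)=(x(\xi),\xi)$ with $x'=(\xi-\frac13)(\xi-\frac23)$. For small $\tau>0$ let
\[
\f F^{(1)}=\ga(\xi_2)+\xi_1(1,0),\qquad\f F^{(2)}=\ga(\xi_1)+\xi_2(-1,\tau\xi_1^5).
\]
By Lemma~\ref{lem:mu} we can take $P_1=(x',1,-1)$ and $P_2=(1,0,\tau\xi^5)$, of degrees $3$ and $5$. For $p=5$ and $r=1$ the interface is locked but not rigid. The functionals in Definition~\ref{def:theta} are the values of $a_2=\partial_{x_2}\varphi\circ\ga$ at $1/3$ and $2/3$. They coincide on $\V$, where $a_2$ is constant, but not on $C^\infty(\overline\Omega)$. So the orders in $L^2$ and $H^1$ are exactly $5/4$ and $1/3$.
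\end{example}

\begin{example}[Dimension]
Take three patches around one interior vertex, with $\mu_1=\mu_2=1$ on all segments, $z_\beta=0$, $p=3$ and $r=1$. Then \eqref{eq:dim} gives $12n^2+6n+6$. For $n=8,16,32$ this equals $822$, $3174$, $12486$, the dimensions computed for the three-patch domain in \cite[Table 1]{Argyris}.
\end{example}

\section{Conclusion}\label{sec:concl}

For the entire $C^1$ isogeometric space over a regular planar multi-patch spline geometry, the existence of a local basis and convergence in $H^2$ are both equivalent to $p-r>\mu$. We determined the exact approximation order in $L^2$, $H^1$ and $H^2$ for all $p$ and $r$, and with it the geometries that have optimal order. The basis of Theorem~\ref{thm:basis} is defined by local linear systems, and we have not studied its conditioning. Rational patches, surfaces and volumes are not covered.

\appendix
\section{Proof of Lemma~\ref{lem:Q}}\label{app:Q}

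\emph{The case $d<2J$.} Here $D$ is comparable to $1/h$, and constants may depend on $d$. We use the de Boor--Fix quasi-interpolant. Its coefficient of a B-spline is the corresponding coefficient of the Taylor polynomial of $f$ of degree $d$, taken at a point in the support of that B-spline. We choose the left end of $I$ for the first $\kappa+1$ B-splines, and the right end for the last $\kappa+1$. Then the $\kappa$-jets are preserved. The operator is local and reproduces $\PP_d$. After scaling to elements of unit length it is locally bounded in $H^{d+1}$. The Bramble--Hilbert lemma gives $\|f-Qf\|_k\lesssim\sum_{l=\sigma}^{d+1}h^{l-k}\|f^{(l)}\|_0$.

\emph{The case $d\ge2J$.} We use the Ritz-type projector of \cite{SMS22} and the following estimate from \cite[Section 1.2]{SMS20}. The $L^2$ projector $Z$ onto the splines of degree $d'\ge J-1$ and regularity $-1\le q'<d'$, on any mesh of size $h'$, satisfies
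\[
\|\psi-Z\psi\|_0\le\Bigl(\frac{\mathrm e\,h'}{4(d'-q')}\Bigr)^J\|\psi^{(J)}\|_0\qquad(\psi\in H^J).
\]
Let $\bar q=\max\{q,J-1\}$, so that $d-\bar q\ge(d-q)/2$. Let $Z$ be the $L^2$ projector onto $\Sp{d-J,\bar q-J}(I)$. Apply the estimate to this space, and also to its subspace $\PP_{d-J}$, with one element and $q'=-1$. Since $D\lesssim\max\{(d-\bar q)/h,\ d-J+1\}$, we obtain $\|\psi-Z\psi\|_0\lesssim D^{-J}\|\psi^{(J)}\|_0$.

Define $Qf\in\Sp{d,\bar q}(I)$ by $(Qf)^{(J)}=Zf^{(J)}$ and by matching the $(J-1)$-jet of $f$ at the left end. Let $e=f-Qf$. Since $e^{(J)}$ is orthogonal to $\PP_{J-1}$, the $(J-1)$-jet of $e$ vanishes at the right end too. Moreover $\|e^{(J)}\|_0\le\|f^{(J)}\|_0$. With $\psi^{(J)}=e$, integration by parts gives
\[
\|e\|_0^2=\Bigl|\int_Ie^{(J)}(\psi-Z\psi)\Bigr|\lesssim D^{-J}\|f^{(J)}\|_0\,\|e\|_0 .
\]
By interpolation, $\|e\|_k\lesssim D^{k-J}\|f^{(J)}\|_0$ for $k\le J$. This is the term $l=J$ of the claimed bound. \qed

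\section{Proof of Theorem~\ref{thm:order}(b) without rigid segments}\label{app:lock}

Fix $m\in\{0,1\}$, and let $h$ be small. To a multiplicity $k\ge0$ we associate the scale $\epsilon=h^{1/(k+1)}$ if $m=0$, and $\epsilon=h^{1/(2k+1)}$ if $m=1$. For all $l\ge1$,
\begin{equation}\label{eq:scale}
h^{\rho_m(k,l)}=h^{3/2-m}\epsilon^{l-k-1/2}=
\begin{cases}h^{1/2}\epsilon^{l+1/2},&m=0,\\ \epsilon^l,&m=1.\end{cases}
\end{equation}

\subsection{Lower bound}

We use the notation of Section~\ref{sec:lower}. By \eqref{eq:locked} and Lemma~\ref{lem:inv}, we have $E\gtrsim h^{3/2-m}$ for a suitable $\varphi$. So assume $\theta_m<3/2-m$. Then there is a smooth $\varphi$ that agrees with no element of $\bigcup_h\V$ on all functionals of weight at most $\theta_m$. The values of these finitely many functionals on $\bigcup_h\V$ form a linear subspace, from which the values on $\varphi$ have positive distance. Hence, for each $\varphi_h$, one of these functionals, say a derivative from the right, satisfies
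\[
|(t-t_h)^{(l)}(z+)|\ge c,\qquad\rho:=\rho_m(k,l)\le\theta_m,
\]
with $c>0$ independent of $h$ and $\varphi_h$.

Choose $\psi\in C_c^\infty(0,1)$ with $\int\psi v=v^{(l-1)}(0)$ for all $v\in\PP_p$. Put $\psi_\epsilon(\xi)=\epsilon^{-l}\psi((\xi-z)/\epsilon)$. Since $l\le k<p$, Taylor expansion gives $t^{(l)}(z+)=\int\psi_\epsilon t'+O(\epsilon)$. By Lemma~\ref{lem:lock}, $c_2a_{2,h}\in\PP_p$ on $(z,z+\epsilon)$. As $c_1$ vanishes to order $k\ge l$ at $z$,
\[
t_h^{(l)}(z+)=(c_2a_{2,h})^{(l-1)}(z+)=\int\psi_\epsilon\,(t_h'-c_1a_{1,h}).
\]
Therefore
\[
c\le\Bigl|\int\psi_\epsilon'\,(t-t_h)\Bigr|+\Bigl|\int\psi_\epsilon c_1a_{1,h}\Bigr|+O(\epsilon).
\]
By Lemma~\ref{lem:inv}, the second integral is $\lesssim\epsilon^{k-l+1/2}(1+h^{m-3/2}E)$. If $m=0$, the first is $\lesssim\epsilon^{-l-1/2}(h^{-1/2}E+h^{p+1})$. If $m=1$, we use that $\psi_\epsilon'$ has mean zero. The trace and Poincar\'e inequalities on a square of side $\epsilon$ then bound the first integral by a multiple of $\epsilon^{-l}E$. By \eqref{eq:scale} we obtain $c\lesssim h^{-\rho}E+o(1)$, and so $E\gtrsim h^{\theta_m}$.

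\subsection{Upper bound}

Subtract from the given smooth $\varphi$ a fixed element of $\bigcup_h\V$, so that all functionals of weight less than $\theta_m$ vanish. Then $\varphi$ is $C^1$, and its pull-backs are piecewise smooth and lie in $W^{2,\infty}$.

We use Schoenberg's operator $R$, whose B-spline coefficients are the function values at the Greville points. It is local, reproduces $\PP_1$ and interpolates at the end points. It satisfies $\|v-Rv\|_0\lesssim h\|v'\|_0$, and $(Rv)'$ is bounded by a multiple of $v'$ in both the $L^2$ and the $L^\infty$ norm. Let $\chi\in C_c^\infty(\RR)$ be equal to one on $[-p-2,p+2]$.

\emph{Step 1: flattening the traces.} On each segment we mark the two ends of $I$ and, if the segment is locked, the zeros of $c_1$ in $I$. For such a zero let $k$ be its multiplicity, and let $k=0$ at the other marked points. At a marked point $z$, let $l\ge1$ be minimal with $\rho_m(k,l)\ge\theta_m$. Since $\rho_m(k,k+1)>3/2-m$, we have $l\le k+1$. The vanishing of the functionals gives $|t'(\xi)|\lesssim|\xi-z|^{l-1}$ on $I$. With $\epsilon$ the scale of $k$, put
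\[
y_z(\xi)=\chi\bigl((\xi-z)/\epsilon\bigr)\,\bigl(t(\xi)-t(z)\bigr)\quad\text{on }I,\qquad y_z=0\quad\text{outside }I .
\]
This function is uniformly Lipschitz and vanishes at the ends of $I$. It satisfies $\|y_z\|_0+\epsilon\|y_z'\|_0\lesssim\epsilon^{l+1/2}$. Let $\tilde t=t-\sum_zy_z$, summed over the marked points of all segments of the interface. On $I$ we have $|\tilde t'|\lesssim|\xi-z|^{l-1}$, and $\tilde t'=0$ for $|\xi-z|\le(p+2)\epsilon$.

\emph{Step 2: interfaces.} Let $\mathcal K=\{1\}$ if the segment is locked or $\beta\equiv0$, and $\mathcal K=\{1,2\}$ otherwise. For $j\in\mathcal K$ put
\[
\tilde a_j=c_j\tilde t'\Big/\sum_{j'\in\mathcal K}c_{j'}^2 .
\]
The denominator vanishes only at marked points, and $\tilde t'=\sum_{j\in\mathcal K}c_j\tilde a_j$. Near $z$ we have $|\tilde a_j|\lesssim|\xi-z|^{l-1-k}$, and $\tilde a_j=0$ for $|\xi-z|\le\epsilon$. Hence, by \eqref{eq:scale},
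\[
\|\tilde a_j\|_0\lesssim M:=1+\sum_z\epsilon^{l-k-1/2}\lesssim h^{\theta_m+m-3/2},
\]
where $k$, $l$ and $\epsilon$ depend on $z$, and the sum runs over all marked points.

Apply the construction \eqref{eq:ah} to $\tilde t$ and $\tilde a_j$, with all sums taken over $\mathcal K$. Replace $Q^+$ by Schoenberg's operator into $\Sp{p,r}(I)$ if $\beta\equiv0$, and into $\Sp{r+2,r+1}(I)$ otherwise. In the first case $P_1=(1,0,0)$, and in the second $p-\mu_j\ge r+1$ for $j\in\mathcal K$. So we obtain a solution of \eqref{eq:glue} in $\Sp{p,r}(I)^3$. Now $\|e_j\|_0+h\|e_j'\|_0\lesssim hM$, and \eqref{eq:ah} and \eqref{eq:terr} give
\[
\|\tilde t-t_h\|_0\lesssim hM,\qquad\|g_{1,h}\|_0+\|g_{2,h}\|_0\lesssim M .
\]
At the ends of $I$ we have $t_h=t$, and $t_h',g_{1,h},g_{2,h}$ vanish on the first and the last element. Thus the pieces join to triples in $\E$ that satisfy \eqref{eq:corner}.

\emph{Step 3: patches.} Let $f$ be the pull-back of $\varphi$ to a patch, and let $R$ map into $\Sp{p,r}$. Then $\|f-(R\otimes R)f\|_m\lesssim h^{2-m}$. For each marked point $z$ on the edge $\xi_1=0$, subtract from $(R\otimes R)f$ the spline $\phi_z(\xi_1)(Ry_z)(\xi_2)$. Here $\phi_z=R(\chi(\cdot/h))$ if $m=0$, and $\phi_z=R(\chi(\cdot/\epsilon))$ if $m=1$. Proceed in the same way on the other edges.

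By \eqref{eq:scale}, each subtracted spline has $H^m$ norm $\lesssim h^{\rho_m(k,l)}\le h^{\theta_m}$. It has trace $Ry_z$ on its own edge and zero trace on the others, and its cross derivatives on all edges are bounded. The resulting spline $f_h$ therefore satisfies $\|f-f_h\|_m\lesssim h^{\theta_m}$. On each interface it has a bounded cross derivative and the trace $R\tilde t$, where $\|\tilde t-R\tilde t\|_0\lesssim h$.

Finally, replace the two layers of coefficients of $f_h$ at each interface by those of the triples from Step 2. This yields a function in $\V$. The traces change by $O(hM)$ and the cross derivatives by $O(M)$ in $L^2$. By the $L^2$ stability of B-splines, the coefficients change by $O(h^{1/2}M)$ in $\ell^2$. So $f_h$ changes by $O(h^{3/2-m}M)=O(h^{\theta_m})$ in $H^m$. \qed

\end{document}
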